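\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\kk}{\mathbf k}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[$L(SL_2(\Z))$ is maximal Haagerup]{A short proof that $L(SL_2(\Z))$ is maximal Haagerup in $L(\Z^2\rtimes SL_2(\Z))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Jiang's theorem that $L(SL_2(\kk))$ is a maximal Haagerup von Neumann subalgebra of $L(\kk^2\rtimes SL_2(\kk))$ for $\kk=\Z$ and $\kk=\Q$. No classification of intermediate subalgebras is needed. If $E$ is the conditional expectation onto an intermediate subalgebra with the Haagerup property, then $s\mapsto\|E(u_s)\|_2^2$ is a pointwise limit of positive definite functions vanishing at infinity. The mean ergodic theorem shows that its mean over $\Z^2$ is zero. Since every non-zero $SL_2(\Z)$-orbit in $\Z^2$ has positive density, it vanishes at every non-zero vector.
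\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $M$ be a finite von Neumann algebra. A von Neumann subalgebra $N\subset M$ is called \emph{maximal Haagerup} if it has the Haagerup property \cite{choda,jolissaint} and no strictly larger von Neumann subalgebra of $M$ does.

Such subalgebras were first studied by Jiang and Skalski \cite{js}. They showed that $L(\Z^2\rtimes H)$ is maximal Haagerup in $L(\Z^2\rtimes SL_2(\Z))$ for suitable maximal amenable subgroups $H<SL_2(\Z)$, a result later extended to higher-dimensional tori by Jolissaint and Valette \cite{jv}. They also asked whether $L(SL_2(\Z))$ is maximal Haagerup \cite[Problem 5.3]{js}. Jiang \cite{jiang} gave a positive answer, together with its analogue over $\Q$. The purpose of this note is to give a short proof of his theorem.

\begin{theorem}[Corollaries \ref{cor: Z} and \ref{cor: Q}]\label{thm: main}
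Let $\kk=\Z$ or $\Q$. Then $L(SL_2(\kk))$ is a maximal Haagerup von Neumann subalgebra of $L(\kk^2\rtimes SL_2(\kk))$.
\end{theorem}

The proof in \cite{jiang}, which is the only earlier one we know of, first classifies the von Neumann algebras between $L(SL_2(\kk))$ and a certain index two subalgebra of $L(\kk^2\rtimes SL_2(\kk))$. This is done by solving systems of quadratic equations for the Fourier coefficients of the elements $E(u_v)$, where $E$ is the conditional expectation onto the unknown algebra. For $\kk=\Z$ a further induction is required. The theorem is then deduced from the classification, a finite index theorem of Jones and Xu \cite{jx}, and Ioana's description of quasi-normalizers \cite{ioana}. We use none of these results. The classification is of independent interest, and we do not reprove it.

Our strategy is modelled on the easy argument for subgroups. A subgroup of $\Z^2\rtimes SL_2(\Z)$ which strictly contains $SL_2(\Z)$ contains $m\Z^2$ for some $m\geq1$. It therefore has finite index, and so it cannot have the Haagerup property. For an intermediate von Neumann algebra $P$, we replace the indicator function of the subgroup by
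\[
\psi_P(s):=\|E(u_s)\|_2^2,
\]
and we replace finite index by positive density. There are three observations.

(1) If $P$ has the Haagerup property, then $\psi_P$ is a pointwise limit of positive definite functions vanishing at infinity.

(2) Averaging over $\Z^2$ on both sides turns $\psi_P$ into a constant function, which is again such a limit. The constant is the mean of $\psi_P$ over $\Z^2$. It must be zero, because $\Z^2\rtimes SL_2(\Z)$ does not have the Haagerup property.

(3) The function $\psi_P$ is non-negative and constant on each $SL_2(\Z)$-orbit in $\Z^2$, and every non-zero orbit has positive density. Hence $E(u_v)=0$ for $v\neq0$.

The individual tools are not new. The function $\psi_P$ was used by Jiang and Zhou \cite{jz} and by Dudko and Jiang \cite{dj} to study subalgebras normalized by the whole group, in which case it is a character. Observation (1) adapts Choda's passage from completely positive maps to positive definite functions \cite{choda}. The averaging in (2) is the standard argument for weak containment of representations. In operator algebraic terms it averages conjugates of the Jones projection of $P$, as in Popa's intertwining technique \cite{popa}. What we add is the observation that, in combination, these tools prove Theorem \ref{thm: main} without computing $E(u_v)$.

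\medskip
\noindent\textbf{Organization of the paper:} Section \ref{section: preliminaries} lists the standard facts that we use. Section \ref{section: Z} proves Theorem \ref{thm: main} for $\kk=\Z$. Section \ref{section: Q} obtains the case $\kk=\Q$ by restricting to a subgroup.

\medskip
\noindent\textbf{Notations:}
\begin{itemize}
\item Groups are countable and discrete, and subalgebras are unital. For a group $\Lambda$, we write $u_s$ $(s\in\Lambda)$ for the canonical unitaries of $L\Lambda$ and $\tau$ for its canonical trace, and we put $\|x\|_2=\tau(x^*x)^{1/2}$.
\item For a von Neumann subalgebra $P\subset L\Lambda$, $E$ is the $\tau$-preserving conditional expectation onto $P$, and $\psi_P(s)=\|E(u_s)\|_2^2=\tau(u_s^*E(u_s))$.
\item In $\kk^2\rtimes SL_2(\kk)$ we write $g.v=gvg^{-1}$ for the matrix $g$ applied to the vector $v$. The standard basis is $e_1,e_2$, and $F_n=\{1,\dots,n\}^2\subset\Z^2$.
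\end{itemize}

\section{Preliminaries}\label{section: preliminaries}

\subsection{Positive definite functions}\label{subsection: pd}
A function $\phi:\Lambda\to\C$ is \emph{positive definite} if $\sum_{j,k}\overline{c_j}c_k\phi(s_j^{-1}s_k)\geq0$ for all finite families $s_j\in\Lambda$, $c_j\in\C$. Equivalently, by the GNS construction, $\phi(s)=\langle\pi(s)\xi,\xi\rangle$ for a unitary representation $\pi$ of $\Lambda$ and a vector $\xi$. Put
\[
\cC(\Lambda):=\text{the pointwise closure of }\{\phi\in c_0(\Lambda):\phi\text{ is positive definite}\}.
\]
This is a closed cone of positive definite functions. Restriction to a subgroup $\Lambda_0$ maps it into $\cC(\Lambda_0)$.

For $\phi=\langle\pi(\cdot)\xi,\xi\rangle$ and a non-empty finite set $F\subset\Lambda$, put $\xi_F=|F|^{-1}\sum_{a\in F}\pi(a)\xi$ and
\begin{equation}\label{eq: average}
\phi^F(s):=\frac1{|F|^2}\sum_{a,b\in F}\phi(b^{-1}sa)=\langle\pi(s)\xi_F,\xi_F\rangle .
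\end{equation}
The second expression shows that $\phi^F$ is positive definite. The first shows that $\phi\mapsto\phi^F$ preserves vanishing at infinity and is continuous for pointwise convergence. Hence $\phi\in\cC(\Lambda)$ implies $\phi^F\in\cC(\Lambda)$.

\subsection{The Haagerup property}
A group $\Lambda$ has the \emph{Haagerup property} if the constant function $1$ lies in $\cC(\Lambda)$; see \cite{ccjjv}. A finite von Neumann algebra $P$ with a faithful normal tracial state $\tau$ has the \emph{Haagerup property} if there is a net of normal completely positive maps $\Phi_i:P\to P$ such that $\tau\circ\Phi_i\leq\tau$, each $\Phi_i$ extends to a compact operator on $L^2(P,\tau)$, and $\|\Phi_i(x)-x\|_2\to0$ for all $x\in P$. This does not depend on the choice of $\tau$ \cite{jolissaint}. We need two classical facts, both of which are also used in \cite{jiang}.

\begin{itemize}
\item[(H1)] $L(SL_2(\Z))$ and $L(SL_2(\Q))$ have the Haagerup property. Indeed, the two groups have it (see \cite{ccjjv} and \cite{ghw} respectively), and it passes from a group to its von Neumann algebra \cite{choda}.
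\item[(H2)] The group $\Z^2\rtimes SL_2(\Z)$ does not have the Haagerup property, since it has property (T) relative to the infinite subgroup $\Z^2$ (see \cite{margulis} or \cite[Section 4.2]{bhv}). Equivalently, the cone $\cC(\Z^2\rtimes SL_2(\Z))$ contains no non-zero constant function.
\end{itemize}

\subsection{The mean ergodic theorem}
Let $\pi$ be a unitary representation of $\Z^2$, and let $p$ be the orthogonal projection onto its invariant vectors. Then
\begin{equation}\label{eq: ergodic}
\frac1{n^2}\sum_{v\in F_n}\pi(v)\longrightarrow p\quad\text{strongly, as }n\to\infty.
\end{equation}
This is von Neumann's theorem applied to the two commuting unitaries $\pi(e_1)$ and $\pi(e_2)$.

\section{Intermediate Haagerup subalgebras: $\Z$-coefficient}\label{section: Z}

Throughout this section, $G=SL_2(\Z)$ and $\Gamma=\Z^2\rtimes G$. The main result of the section involves only functions on $\Gamma$.

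\begin{theorem}\label{thm: vanishing}
Let $\psi\in\cC(\Gamma)$ be non-negative and equal to $1$ on $G$. Then $\psi(v)=0$ for every non-zero $v\in\Z^2$.
\end{theorem}

The next lemma lets us apply it to von Neumann subalgebras.

\begin{lemma}\label{lem: transfer}
Let $\Lambda$ be a group and let $P\subset L\Lambda$ be a von Neumann subalgebra with the Haagerup property. Then $\psi_P\in\cC(\Lambda)$.
\end{lemma}

\begin{corollary}\label{cor: Z}
$LG$ is a maximal Haagerup von Neumann subalgebra of $L\Gamma$.
\end{corollary}

\begin{proof}
By (H1), $LG$ has the Haagerup property. Suppose that $LG\subset P\subset L\Gamma$ and that $P$ has it too. The function $\psi_P$ is non-negative, it equals $1$ on $G$, and it lies in $\cC(\Gamma)$ by Lemma \ref{lem: transfer}. Theorem \ref{thm: vanishing} gives $E(u_v)=0$ for all $0\neq v\in\Z^2$. For such $v$ and all $g\in G$ we get $E(u_vu_g)=E(u_v)u_g=0$. In other words, $E(u_s)=0$ for all $s\in\Gamma\setminus G$. If $x\in P$ and $s\in\Gamma\setminus G$, then $\tau(u_s^*x)=\tau(E(u_s)^*x)=0$. So the Fourier series of $x$ is supported on $G$, and $P=LG$.
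\end{proof}

It remains to prove the lemma and the theorem.

\begin{proof}[Proof of Lemma \ref{lem: transfer}]
Let $(\Phi_i)$ be a net witnessing the Haagerup property of $(P,\tau|_P)$. The maps $\Theta_i:=\Phi_i\circ E:L\Lambda\to L\Lambda$ are completely positive and extend to compact operators on $L^2(L\Lambda,\tau)$. Define
\[
\phi_i(s):=\tau\big(u_s^*\,\Theta_i(u_s)\big),\qquad s\in\Lambda .
\]
Given $s_j\in\Lambda$ and $c_j\in\C$, put $y_j=c_ju_{s_j}^*$. The trace property and complete positivity give
\[
\sum_{j,k}\overline{c_j}c_k\,\phi_i(s_j^{-1}s_k)=\tau\Big(\sum_{j,k}y_j^*\,\Theta_i(u_{s_j}^*u_{s_k})\,y_k\Big)\geq0,
\]
so $\phi_i$ is positive definite. Since $(u_s)_{s\in\Lambda}$ is orthonormal and $\Theta_i$ is compact, $|\phi_i(s)|\leq\|\Theta_i(u_s)\|_2\to0$ as $s\to\infty$. Thus $\phi_i\in c_0(\Lambda)$. Finally, for each fixed $s$,
\[
|\phi_i(s)-\psi_P(s)|\leq\|\Phi_i(E(u_s))-E(u_s)\|_2\longrightarrow0 .\qedhere
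\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: vanishing}]
Write $\psi=\langle\pi(\cdot)\xi,\xi\rangle$ for a unitary representation $\pi$ of $\Gamma$. As $\psi=1$ on $G$, the vector $\xi$ has norm one and is fixed by $\pi(G)$. In particular, $\psi(g.v)=\psi(v)$ for all $g\in G$ and $v\in\Z^2$.

\medskip
\textbf{Step 1}: the mean of $\psi$ over $\Z^2$ is zero.

Let $p$ be the projection onto the $\pi(\Z^2)$-invariant vectors. It commutes with $\pi(G)$, because $G$ normalizes $\Z^2$. So $p\xi$ is fixed by both $\Z^2$ and $G$, hence by $\Gamma$. By \eqref{eq: ergodic}, $\xi_{F_n}\to p\xi$ in norm. By \eqref{eq: average}, for every $s\in\Gamma$,
\[
\psi^{F_n}(s)=\langle\pi(s)\xi_{F_n},\xi_{F_n}\rangle\longrightarrow\langle\pi(s)p\xi,p\xi\rangle=\|p\xi\|^2 .
\]
Each $\psi^{F_n}$ lies in $\cC(\Gamma)$ by Subsection \ref{subsection: pd}, so the constant function $\|p\xi\|^2$ does as well. Now (H2) forces $p\xi=0$, and therefore
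\begin{equation}\label{eq: mean zero}
\frac1{n^2}\sum_{v\in F_n}\psi(v)=\langle\xi_{F_n},\xi\rangle\longrightarrow0 .
\end{equation}

\medskip
\textbf{Step 2}: every non-zero orbit has positive density.

Call $w\in\Z^2$ primitive if its coordinates are coprime. For each $d\geq2$, at most $n^2/d^2$ vectors of $F_n$ have both coordinates divisible by $d$. As $\sum_{d\geq2}d^{-2}<3/4$, the set $F_n$ contains at least $n^2/4$ primitive vectors.

Fix $0\neq v_0\in\Z^2$, and let $m\geq1$ be the greatest common divisor of its coordinates. Every primitive vector is the first column of a matrix in $G$, so $G$ acts transitively on the primitive vectors. Hence $\psi(mw)=\psi(v_0)$ for every primitive $w$. At least $n^2/4$ of these vectors $mw$ lie in $F_{mn}$. Since $\psi\geq0$, we get
\[
0\leq\frac{\psi(v_0)}{4m^2}\leq\frac1{(mn)^2}\sum_{v\in F_{mn}}\psi(v).
\]
The right-hand side tends to $0$ by \eqref{eq: mean zero}. Thus $\psi(v_0)=0$.
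\end{proof}

\section{Intermediate Haagerup subalgebras: $\Q$-coefficient}\label{section: Q}

\begin{corollary}\label{cor: Q}
$L(SL_2(\Q))$ is a maximal Haagerup von Neumann subalgebra of $L(\Q^2\rtimes SL_2(\Q))$.
\end{corollary}

\begin{proof}
By (H1), $L(SL_2(\Q))$ has the Haagerup property. Let $P$ be an intermediate von Neumann algebra with the Haagerup property. By Lemma \ref{lem: transfer}, $\psi_P\in\cC(\Q^2\rtimes SL_2(\Q))$. Its restriction to $\Z^2\rtimes SL_2(\Z)$ satisfies the hypotheses of Theorem \ref{thm: vanishing}, so $E(u_{e_1})=0$. Every non-zero $v\in\Q^2$ equals $g.e_1$ for some $g\in SL_2(\Q)$, and then $E(u_v)=u_gE(u_{e_1})u_g^*=0$. As in the proof of Corollary \ref{cor: Z}, it follows that $P=L(SL_2(\Q))$.
\end{proof}

This completes the proof of Theorem \ref{thm: main}. We end with an extension, which rests on a deeper result that was not needed above.

\begin{remark}
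For every non-amenable subgroup $H<SL_2(\Z)$, the algebra $LH$ is maximal Haagerup in $L(\Z^2\rtimes H)$.

Indeed, $LH\subset L(SL_2(\Z))$ has the Haagerup property. Let $P$ be an intermediate algebra which also has it. By Burger \cite{burger}, $\Z^2\rtimes H$ has property (T) relative to $\Z^2$, so it does not have the Haagerup property. Lemma \ref{lem: transfer} and Step 1, with $H$ in place of $G$, then give \eqref{eq: mean zero} for $\psi_P$. Since $0\leq\psi_P\leq1$, the same holds for $\psi_P^2$. Write $\psi_P|_{\Z^2}=\widehat\mu$, where $\mu$ is an $H$-invariant probability measure on $\T^2$. By Wiener's lemma, $\sum_x\mu(\{x\})^2=\lim_n n^{-2}\sum_{v\in F_n}\psi_P(v)^2=0$, so $\mu$ has no atoms. Bourgain, Furman, Lindenstrauss and Mozes \cite{bflm} proved that a probability measure on $\T^2$ invariant under a non-amenable subgroup of $SL_2(\Z)$ is a convex combination of Haar measure and an atomic measure. So $\mu$ is Haar measure. This means that $E(u_v)=0$ for $v\neq0$, and $P=LH$ as before.
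\end{remark}

\end{document}
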